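\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\Ke}{\mathcal{K}^n_e}
\newcommand{\En}{\mathcal{E}^n}
\newcommand{\ha}{\mathcal{H}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\dC}{\widetilde{\mathrm{C}}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Dual curvature measures and subspace concentration]{Dual curvature measures of index $q>n$ and subspace concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $q$th dual curvature measure of an origin-symmetric convex body in $\R^n$ satisfies the subspace concentration inequality of Henk and Pollehn for all $q>n$, which closes the open range $n<q<n+1$. We also settle the question of sufficiency. An even measure satisfies the inequality if and only if one of its linear images is such a dual curvature measure, and for no $n\geq 2$ and $q>n$ can the linear map be omitted. Corresponding results hold for cone-chord measures of index $q>n+1$.
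\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$, $n\geq 2$, with origin $o$, inner product $\ip{\cdot}{\cdot}$, Euclidean norm $\|\cdot\|$, unit ball $B^n$ and unit sphere $\Sn$. By $\Ke$ we mean the family of $o$-symmetric convex bodies, i.e., of compact convex sets $K=-K$ with interior points. The symbol $\ha_k$ stands for the $k$-dimensional Hausdorff measure, and $\V=\ha_n$ for the volume. A linear subspace $L$ is called proper if $1\leq\dim L\leq n-1$.

At $\ha_{n-1}$-almost every point $x$ of its boundary, a body $K\in\Ke$ has a unique outer unit normal $\nu_K(x)$. For $q\in\R$, the \emph{$q$th dual curvature measure} of $K$ assigns to a Borel set $\omega\subset\Sn$ the value
\begin{equation}
\label{eq:dual}
\dC_q(K,\omega)=\frac1n\int_{\nu_K^{-1}(\omega)}\|x\|^{q-n}\ip{x}{\nu_K(x)}\dd\ha_{n-1}(x).
\end{equation}
For $q=n$ this is the cone-volume measure. The measures \eqref{eq:dual} were discovered by Y.~Huang, E.~Lutwak, D.~Yang and G.~Zhang \cite{HLYZ16}, who also posed the associated Minkowski problem. Its symmetric version, the \emph{even dual Minkowski problem}, reads:

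\smallskip\noindent
{\em Which even Borel measures on $\Sn$ are of the form $\dC_q(K,\cdot)$ with $K\in\Ke$?}
\smallskip

For $q\leq n$ the answer is known. The case $q=0$ goes back to A.D.~Aleksandrov, and $q<0$ is due to Y.~Zhao \cite{Zha17}. For $q=n$, K.J.~B\"or\"oczky, E.~Lutwak, D.~Yang and G.~Zhang \cite{BLYZ13} showed that the subspace concentration condition is necessary and sufficient. For $0<q<n$, the characteristic property is that every proper subspace $L$ carries less than the fraction $\min\{\dim L/q,1\}$ of the total mass. Here necessity was proved by K.J.~B\"or\"oczky, M.~Henk and H.~Pollehn \cite{BHP18}, and sufficiency in \cite{HLYZ16,Zha18,BLYZZ19}.

For $q>n$ there are two partial results, the first one by M.~Henk and H.~Pollehn.

\begin{theo}[\cite{HeP18}]
\label{thm:HP}
Let $q\geq n+1$, or let $n=2$ and $q>2$. If $\mu=\dC_q(K,\cdot)$ with $K\in\Ke$, then
\begin{equation}
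\label{eq:HP}
\mu(L\cap\Sn)<\frac{q-n+\dim L}{q}\,\mu(\Sn)\quad\text{for all proper subspaces $L$.}
\end{equation}
\end{theo}

They also showed that for no $q>n$ can the constant in \eqref{eq:HP} be replaced by a smaller one. Their proof relies on a Brunn--Minkowski type inequality for the moments of order $q-n$ which is false for $q-n<1$, and for $n\geq3$ the range $n<q<n+1$ was left open. A sufficient condition was recently given by K.J.~B\"or\"oczky, S.~Mui and G.~Zhang.

\begin{theo}[\cite{BMZ26}]
\label{thm:BMZ}
Let $q>n$, and let $\mu$ be a finite even Borel measure on $\Sn$ with
\begin{equation}
\label{eq:BMZ}
\mu(L\cap\Sn)<\frac{\dim L}{q}\,\mu(\Sn)\quad\text{for all proper subspaces $L$.}
\end{equation}
Then $\mu=\dC_q(K,\cdot)$ for some $K\in\Ke$.
\end{theo}

This leaves two questions. Is \eqref{eq:HP} necessary for all $q>n$? And is it sufficient, as K.~Eller and M.~Henk \cite{ElH23} considered likely? We answer both, starting with the first.

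\begin{theo}
\label{thm:necessary}
Let $q>n$ and $K\in\Ke$. Then $\dC_q(K,\cdot)$ satisfies \eqref{eq:HP}.
\end{theo}

In \cite{BMZ26}, Theorem~\ref{thm:HP} is extended, again for $q\geq n+1$, to the case where the Euclidean norm in \eqref{eq:dual} is replaced by the norm of a subspace of $L_{q-n}$. Our proof gives this version for all $q>n$ as well; see the end of Section~\ref{sec:necessary}.

For $\Phi\in{\rm GL}(n)$, the \emph{linear image} $\Phi\mu$ of a measure $\mu$ on $\Sn$ is its push-forward under $u\mapsto\Phi u/\|\Phi u\|$. Conditions like \eqref{eq:HP} and \eqref{eq:BMZ} do not distinguish between $\mu$ and $\Phi\mu$. Up to this ambiguity, \eqref{eq:HP} is a complete characterization.

\begin{theo}
\label{thm:linear}
Let $q>n$. A non-zero finite even Borel measure $\mu$ on $\Sn$ satisfies \eqref{eq:HP} if and only if there exist $\Phi\in{\rm GL}(n)$ and $K\in\Ke$ with $\Phi\mu=\dC_q(K,\cdot)$.
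\end{theo}

In terms of the measures $\dC_q(K,Q,\cdot)$ of E.~Lutwak, D.~Yang and G.~Zhang \cite{LYZ18}, where $\|\cdot\|$ in \eqref{eq:dual} is replaced by the gauge of $Q$, this says that \eqref{eq:HP} describes exactly the measures $\dC_q(K,E,\cdot)$ with $K\in\Ke$ and $E$ an $o$-symmetric ellipsoid. The ellipsoid cannot be prescribed, however. Solvability may fail at every level strictly between the bounds \eqref{eq:BMZ} and \eqref{eq:HP}. Let $\sigma_L$ be the uniform probability measure on $L\cap\Sn$.

\begin{theo}
\label{thm:counter}
Let $q>n$, let $L$ be a proper subspace of dimension $d$, and let
\[
\frac dq<\lambda<\frac{q-n+d}{q}.
\]
There is a probability measure $\tau$ on $\Sn$ with a positive even $C^\infty$ density such that $\mu=\lambda\sigma_L+(1-\lambda)\tau$ satisfies \eqref{eq:HP}, but $\mu\neq\dC_q(K,\cdot)$ for all $K\in\Ke$.
\end{theo}

If $\lambda<(d+1)/q$, then $L$ is the only subspace at which this $\mu$ violates \eqref{eq:BMZ}. Hence none of the $n-1$ constants in Theorem~\ref{thm:BMZ} can be increased. Together, the last two theorems show the following.

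\begin{coro}
For $q>n$, the set $\{\dC_q(K,\cdot):K\in\Ke\}$ is not closed under taking linear images.
\end{coro}

Thus, in contrast to the range $0<q\leq n$, no ${\rm GL}(n)$ invariant condition, and in particular no subspace concentration condition, solves the even dual Minkowski problem for $q>n$. By Theorem~\ref{thm:linear}, \eqref{eq:HP} is the strongest invariant condition that is necessary. A description of the solvable measures in a fixed Euclidean structure has to involve metric data, and we do not give one here.

Our arguments also cover the \emph{cone-chord measures} of E.~Lutwak, D.~Xi, D.~Yang and G.~Zhang \cite{LXYZ24}. For $q>1$, up to a positive factor depending on $n$ and $q$, these are
\[
\G_q(K,\omega)=\int_{\nu_K^{-1}(\omega)}\left(\int_K\|x-z\|^{q-n-1}\dd z\right)\ip{x}{\nu_K(x)}\dd\ha_{n-1}(x).
\]
For $1<q<n+1$, their even Minkowski problem is solved by a subspace mass inequality. It is sufficient by \cite{LXYZ24}, and necessary by recent work of Y.~Liu, X.~Lu and Q.~Sun \cite{LLS26}. For larger indices we obtain the following.

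\begin{theo}
\label{thm:chord}
Let $q>n+1$. A non-zero finite even Borel measure $\mu$ on $\Sn$ has a linear image of the form $\G_q(K,\cdot)$, $K\in\Ke$, if and only if
\[
\mu(L\cap\Sn)<\frac{q-n-1+2\dim L}{n+q-1}\,\mu(\Sn)\quad\text{for all proper subspaces $L$.}
\]
Moreover, let $L$ be a proper subspace of dimension $d$, and let $\frac{2d}{n+q-1}<\lambda<\frac{q-n-1+2d}{n+q-1}$. Then there is an even probability measure with mass $\lambda$ on $L$ which satisfies this condition and is not of the form $\G_q(K,\cdot)$, $K\in\Ke$.
\end{theo}

Our starting point is the method by which K.J.~B\"or\"oczky and M.~Henk \cite{BoH14}, following M.~Henk and E.~Linke \cite{HeL14}, bound the cone-volume measure of a subspace $L$. They pass to the log-concave function on $L$ that records the volumes of the sections of $K$ orthogonal to $L$, and apply the Gau\ss--Green theorem. The method was carried over to dual curvature measures in \cite{ElH23}. As in \cite{HeP18}, we write $\|x\|^{q-n}$ as an average of the functions $|\ip xw|^{q-n}$. The new step is to take the section function on the larger space $L+\R w$, and to apply the Gau\ss--Green theorem to each of its level sets. In this space $L$ is a hyperplane, and for hyperplanes we have an argument that needs no convexity of the weight. Theorem~\ref{thm:counter} comes from the Gau\ss--Green theorem as well, applied to a vector field parallel to $L$. For Theorem~\ref{thm:linear}, we replace the maximization problem of \cite{BLYZ13,HLYZ16} by a max-min problem in which the Euclidean structure is a second variable.

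Section~\ref{sec:pre} sets up a notation covering both families of measures. Theorem~\ref{thm:necessary} is proved in Section~\ref{sec:necessary}. Sections~\ref{sec:measures} and~\ref{sec:ellipsoid} provide the tools for Theorem~\ref{thm:linear}, whose proof follows in Section~\ref{sec:linear}. Theorems~\ref{thm:counter} and~\ref{thm:chord} are the subject of Section~\ref{sec:counter}.

\section{Preliminaries}
\label{sec:pre}

The standard facts on convex bodies used below can be found in R.~Schneider's book \cite{Sch14}. For $K\in\Ke$, let $h_K(u)=\max_{x\in K}\ip xu$ be its support function, and $\|\cdot\|_K$ the norm with unit ball $K$. Boundary points with a unique outer unit normal are called regular. We write $\En$ for the set of ellipsoids in $\Ke$. By John's theorem, the ellipsoid $J\in\En$ of maximal volume in $K$ satisfies
\begin{equation}
\label{eq:john}
J\subset K\subset\sqrt n\,J.
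\end{equation}
The orthogonal projection of a set $X$ to a subspace $L$ is $X|L$, and $\sigma$ is the uniform probability measure on $\Sn$. From now on we shorten $\mu(L\cap\Sn)$ to $\mu(L)$, and $\nu_K^{-1}(L\cap\Sn)$ to $\nu_K^{-1}(L)$. For a finite Borel measure $\mu$, the function $L\mapsto\mu(L)$ is upper semicontinuous on each Grassmannian.

Let $\phi$ be a continuous function on $\R^n$ whose radial derivative $\dot\phi(x)=\frac{\mathrm d}{\mathrm dt}\phi(tx)|_{t=1}$ exists everywhere and is continuous. The Gau\ss--Green theorem for the field $\phi(x)x$ states that
\begin{equation}
\label{eq:GG}
\int_{\partial K}\phi(x)\ip{x}{\nu_K(x)}\dd\ha_{n-1}(x)=\int_K\big(n\phi(x)+\dot\phi(x)\big)\dd x.
\end{equation}
No further smoothness is needed, since \eqref{eq:GG} is obtained by integrating $\frac{\mathrm d}{\mathrm dt}(t^n\phi(tx))=t^{n-1}(n\phi+\dot\phi)(tx)$ over $t\in(0,1)$, and then over $x\in\partial K$ with respect to $\ip{x}{\nu_K(x)}\dd\ha_{n-1}(x)$.

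For $K\in\Ke$ and a subspace $F\neq\{o\}$, the section function is
\[
f_{K,F}(z)=\ha_{n-\dim F}\big(K\cap(z+F^\perp)\big),\qquad z\in F.
\]
For $F=\R^n$ it is the indicator function of $K$. It is even and upper semicontinuous (cf.~\cite[Lemma~3.1]{BoH14}), and it is log-concave by the Brunn--Minkowski inequality. In particular, it is maximal and continuous at $o$. Therefore
\begin{equation}
\label{eq:level}
\{z\in F:f_{K,F}(z)\geq\xi\}\text{ is an $o$-symmetric convex body in $F$}
\end{equation}
whenever $0<\xi<f_{K,F}(o)$.

In order to treat $\dC_q$ and $\G_q$ together, we fix for the rest of the paper
\[
p>0,\qquad m\in\{1,2\},\qquad N=mn+p.
\]
Let $\varrho_K$ be the image of the Lebesgue measure on $K^m$ under $(x_1,\dots,x_m)\mapsto x_1+\dots+x_m$. This measure is supported on $mK$ and increases with $K$. For $K\in\Ke$ and $E\in\En$ we put
\[
\phi_{K,E}(x)=\|x\|_E^p\ \text{ if $m=1$},\qquad \phi_{K,E}(x)=\int_K\|x+z\|_E^p\dd z\ \text{ if $m=2$},
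\]
and
\begin{align*}
I(K,E)&=\int_K\phi_{K,E}(x)\dd x=\int\|y\|_E^p\dd\varrho_K(y),\\
\Lambda_{K,E}(\omega)&=m\int_{\nu_K^{-1}(\omega)}\phi_{K,E}(x)\ip{x}{\nu_K(x)}\dd\ha_{n-1}(x).
\end{align*}
Both $I(K,E)$ and the even measure $\Lambda_{K,E}$ are homogeneous of degree $N$ in $K$. If $E=B^n$, we drop $E$ from the notation. Up to a constant factor, which can be absorbed by dilating $K$, the measure $\Lambda_K$ equals
\begin{equation}
\label{eq:dictionary}
\begin{array}{ll}
\dC_q(K,\cdot)&\text{for $m=1$, \ $p=q-n$, \ $N=q$},\\[2pt]
\G_q(K,\cdot)&\text{for $m=2$, \ $p=q-n-1$, \ $N=n+q-1$}.
\end{array}
\end{equation}
Let $\Phi\in{\rm GL}(n)$. If $u$ is normal to $K$ at $x$, then $\Phi^\intercal u$ is normal to $\Phi^{-1}K$ at $\Phi^{-1}x$. Since $\Phi$ multiplies volumes of cones by $|\det\Phi|$, we have
\begin{equation}
\label{eq:covariance}
\Phi^\intercal\Lambda_{K,\Phi B^n}=|\det\Phi|^m\,\Lambda_{\Phi^{-1}K}.
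\end{equation}

\begin{lemma}
\label{lem:projection}
Let $K\in\Ke$, and let $P$ be an orthogonal projection of rank $d\leq n$. Then
\[
m\int_{\partial K}\phi_K(x)\ip{Px}{\nu_K(x)}\dd\ha_{n-1}(x)=md\,I(K)+p\int\|Py\|^2\|y\|^{p-2}\dd\varrho_K(y).
\]
In particular, $\Lambda_K(\Sn)=N\,I(K)$.
\end{lemma}
\begin{proof}
For $\delta\in(0,1)$, apply the Gau\ss--Green theorem on $K^m$ to the smooth field $(\delta+\|y\|^2)^{p/2}(Px_1,\dots,Px_m)$, where $y=x_1+\dots+x_m$. Its divergence
\[
md\,(\delta+\|y\|^2)^{p/2}+p\,\|Py\|^2(\delta+\|y\|^2)^{p/2-1}
\]
is bounded on $K^m$ uniformly in $\delta$, and so we may let $\delta\to0$. The last claim is the case $d=n$.
\end{proof}

The size of $I(K,E)$ is governed by $\V(K)$ and $R(K,E)=\max_{x\in K}\|x\|_E$.

\begin{lemma}
\label{lem:size}
There is $\gamma_0\geq1$, depending only on $n,m,p$, such that
\[
\gamma_0^{-1}\leq\frac{I(K,E)}{\V(K)^mR(K,E)^p}\leq\gamma_0\qquad\text{for all $K\in\Ke$, $E\in\En$.}
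\]
\end{lemma}
\begin{proof}
The quotient is at most $m^p$. For the lower bound, choose $v\in\R^n$ with $|\ip{\cdot}{v}|\leq\|\cdot\|_E$ and $h_K(v)=R(K,E)$, and let $J=\Phi B^n$ be as in \eqref{eq:john}. Then
\[
I(K,E)\geq\int|\ip yv|^p\dd\varrho_J(y)=|\det\Phi|^m\,h_J(v)^p\int|y_1|^p\dd\varrho_{B^n}(y),
\]
where $h_J(v)\geq n^{-1/2}R(K,E)$ and $|\det\Phi|\geq n^{-n/2}\V(K)/\V(B^n)$.
\end{proof}

Finally, we need the variational formulas of \cite{HLYZ16,LXYZ24} in a form which allows the ellipsoid to move.

\begin{lemma}
\label{lem:variation}
Let $K\in\Ke$, let $g:\Sn\to\R$ be even and continuous, and let
\[
K_t=\{x\in\R^n:\ip xv\leq h_K(v)\e^{tg(v)}\text{ for all }v\in\Sn\}.
\]
Then $K_t\to K$ as $t\to0$. If $E_t\in\En$ tends to $E\in\En$ as $t\to0$, then
\[
\lim_{t\to0}\frac{I(K_t,E_t)-I(K,E_t)}{t}=\int_{\Sn}g\dd\Lambda_{K,E}.
\]
\end{lemma}
\begin{proof}
The radial function $r_t$ of $K_t$ is given by
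\[
r_t(u)^{-1}=\max_{v\in\Sn}\frac{\ip uv\,\e^{-tg(v)}}{h_K(v)},\qquad u\in\Sn.
\]
Hence $|\ln r_t-\ln r_0|\leq|t|\max|g|$, and $K_t\to K$. For almost all $u$ the point $x_u=r_0(u)u$ is regular. Then the maximum for $t=0$ is attained only at $v=\nu_K(x_u)$, and so $\frac{\mathrm d}{\mathrm dt}r_t(u)|_{t=0}=g(\nu_K(x_u))\,r_0(u)$.

Put $\psi_t=\phi_{K,E_t}$ if $m=1$, and $\psi_t=\phi_{K_t,E_t}+\phi_{K,E_t}$ if $m=2$. Then $\psi_t\to m\phi_{K,E}$ locally uniformly, and $I(K_t,E_t)-I(K,E_t)=\int_{K_t}\psi_t-\int_K\psi_t$. By polar coordinates and dominated convergence, the limit in question is
\[
m\int_{\Sn}g(\nu_K(x_u))\,\phi_{K,E}(x_u)\,r_0(u)^n\dd\ha_{n-1}(u).
\]
This is the assertion, because $u\mapsto x_u$ maps $r_0^n\dd\ha_{n-1}$ to $\ip{x}{\nu_K(x)}\dd\ha_{n-1}(x)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:necessary}}
\label{sec:necessary}

We first consider weights that depend on one coordinate only. A function $\varphi:\R\to[0,\infty)$ will be called a \emph{profile} if it is even, continuous, strictly increasing on $[0,\infty)$ and $C^1$ on $(0,\infty)$, and if $s\varphi'(s)\to0$ as $s\to0$. For instance, $|s|^p$ is a profile. If $\varphi$ is a profile and $w$ a unit vector, then \eqref{eq:GG} applies to $\phi(x)=\varphi(\ip xw)$.

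The following lemma is a strict form of a special case of T.W.~Anderson's inequality \cite{And55}.

\begin{lemma}
\label{lem:anderson}
Let $M$ be an $o$-symmetric convex body in a Euclidean space, let $w$ be a unit vector, and let $\varphi$ be a profile. Then $\tilde\varphi(s)=\int_M\varphi(s+\ip xw)\dd x$ is a profile. In particular, $\tilde\varphi(s)>\tilde\varphi(0)$ for $s\neq0$.
\end{lemma}
\begin{proof}
Let $f=f_{M,\R w}$. By \eqref{eq:level}, for $0<\xi<f(o)$ we have $\{f\geq\xi\}=[-a_\xi w,a_\xi w]$ with $0<a_\xi\leq h_M(w)$. Thus
\[
\tilde\varphi(s)=\int_0^{f(o)}\!\!\int_{-a_\xi}^{a_\xi}\varphi(s+t)\dd t\dd\xi,\qquad
\tilde\varphi'(s)=\int_0^{f(o)}\!\big(\varphi(s+a_\xi)-\varphi(s-a_\xi)\big)\dd\xi.
\]
So $\tilde\varphi$ is even and $C^1$ on $\R$, and $\tilde\varphi'(s)>0$ for $s>0$.
\end{proof}

Next we estimate the weighted cone-volume measure of a hyperplane. For a constant weight, the function $\Theta$ in the proof would be the covariogram along a ray, whose convexity is classical.

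\begin{prop}
\label{prop:hyperplane}
Let $M$ be an $o$-symmetric convex body in a Euclidean space of dimension $d+1\geq2$. Let $v,w$ be unit vectors with $\ip vw\neq0$, and let $\phi(x)=\varphi(\ip xw)$ for a profile $\varphi$. Then
\[
\int_{\nu_M^{-1}(v^\perp)}\phi(x)\ip{x}{\nu_M(x)}\dd\ha_d(x)<\int_M\big(d\,\phi+\dot\phi\big)\dd\ha_{d+1}.
\]
\end{prop}
\begin{proof}
Let $r>0$ be such that $rv\in\partial M$. For $0\leq t\leq r$ we define
\[
M_t=\{x:[x-tv,x+tv]\subset M\},\qquad\Theta(t)=\int_{M_t}\phi\dd\ha_{d+1}.
\]
Thus $M_t$ arises from $M$ by shortening each chord parallel to $v$ by $t$ at both ends, and $\Theta$ is continuous. If $x,y\in M$ then $(x-y)/2\in M$, so none of these chords is longer than $2r$, and $\Theta(r)=0$. For $t<r$ the set $M_t$ contains $(1-t/r)M$, and is an $o$-symmetric convex body.

We claim that $\Theta$ is strictly convex. Let $0\leq t-s<t+s\leq r$. From the definition and the convexity of $M$ we get
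\[
(M_t+sv)\cup(M_t-sv)\subset M_{t-s},\qquad(M_t+sv)\cap(M_t-sv)=M_{t+s}.
\]
Since $\phi\geq0$, this implies
\[
\Theta(t-s)+\Theta(t+s)\geq\int_{M_t+sv}\phi\dd\ha_{d+1}+\int_{M_t-sv}\phi\dd\ha_{d+1}>2\,\Theta(t).
\]
The last inequality is Lemma~\ref{lem:anderson} for $M_t$, as $s\ip vw\neq0$. This proves the claim.

By Fubini's theorem and dominated convergence, the right derivative of $-\Theta$ at $0$ is the integral over $M|v^\perp$ of the sum of the values of $\phi$ at the two endpoints of the chord, i.e.,
\[
-\Theta'(0)=\int_{\partial M}\phi(x)\,|\ip{v}{\nu_M(x)}|\dd\ha_d(x).
\]
Strict convexity gives $0=\Theta(r)>\Theta(0)+r\Theta'(0)$. Moreover, $\pm rv\in M$ implies $r|\ip{v}{\nu_M(x)}|\leq\ip{x}{\nu_M(x)}$. Hence
\[
\int_M\phi\dd\ha_{d+1}<-r\,\Theta'(0)\leq\int_{\partial M\setminus\nu_M^{-1}(v^\perp)}\phi(x)\ip{x}{\nu_M(x)}\dd\ha_d(x).
\]
It remains to subtract this from \eqref{eq:GG}, applied to $M$ in dimension $d+1$.
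\end{proof}

The codimension of the subspace does not enter the bound just obtained. This allows us to pass to arbitrary subspaces by means of the section function.

\begin{prop}
\label{prop:ridge}
Let $K\in\Ke$, let $L$ be a proper subspace of dimension $d$, let $w\in\Sn\setminus L$, and let $\phi(x)=\varphi(\ip xw)$ for a profile $\varphi$. Then
\begin{equation}
\label{eq:ridge}
\int_{\partial K\setminus\nu_K^{-1}(L)}\phi(x)\ip{x}{\nu_K(x)}\dd\ha_{n-1}(x)>(n-d)\int_K\phi(x)\dd x.
\end{equation}
\end{prop}
\begin{proof}
Let $F=L+\R w$, and let $v\in F$ be a unit vector orthogonal to $L$. Then $\ip vw\neq0$, and $\phi$ and $\dot\phi$ are constant along $F^\perp$. We write $f=f_{K,F}$, and $M^\xi=\{f\geq\xi\}$ for $0<\xi<f(o)$. By \eqref{eq:level}, $M^\xi$ is an $o$-symmetric convex body in $F$, and it is contained in the cylinder $(K|L)+\R v$. Let $Z$ be the boundary of this cylinder in $F$, and let $\nu(z)\in L$ be its outer unit normal, which is defined for $\ha_d$-almost all $z\in Z$.

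A regular boundary point $x$ of $K$ has its normal in $L$ if and only if $x|L$ lies in the relative boundary of $K|L$, that is, if and only if $z=x|F$ lies in $Z$. In this case $\nu_K(x)=\nu(z)$. So Fubini's theorem yields
\begin{align*}
\int_{\nu_K^{-1}(L)}\phi(x)\ip{x}{\nu_K(x)}\dd\ha_{n-1}(x)
&=\int_Zf(z)\,\phi(z)\ip{z}{\nu(z)}\dd\ha_d(z)\\
&=\int_0^{f(o)}\int_{Z\cap M^\xi}\phi(z)\ip{z}{\nu(z)}\dd\ha_d(z)\dd\xi.
\end{align*}
Every $z\in Z\cap M^\xi$ is a boundary point of $M^\xi$, and if it is regular, then $\nu_{M^\xi}(z)=\nu(z)\in v^\perp$. By Proposition~\ref{prop:hyperplane}, the last expression is therefore strictly smaller than
\[
\int_0^{f(o)}\int_{M^\xi}\big(d\,\phi+\dot\phi\big)\dd\ha_{d+1}\dd\xi=\int_Ff\cdot\big(d\,\phi+\dot\phi\big)\dd\ha_{d+1}=\int_K\big(d\,\phi+\dot\phi\big)\dd x.
\]
Comparing with \eqref{eq:GG}, we arrive at \eqref{eq:ridge}.
\end{proof}

\begin{prop}
\label{prop:necessary}
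For $K\in\Ke$ and every proper subspace $L$,
\[
\Lambda_K(L)<\frac{m\dim L+p}{N}\,\Lambda_K(\Sn).
\]
\end{prop}
\begin{proof}
By rotational invariance, there is $\kappa>0$ with
\begin{equation}
\label{eq:average}
\|x\|^p=\kappa\int_{\Sn}|\ip xw|^p\dd\sigma(w),\qquad x\in\R^n.
\end{equation}
Hence $\phi_K(x)=\kappa\int\varphi_w(\ip xw)\dd\sigma(w)$, where $\varphi_w(s)=|s|^p$ if $m=1$, and $\varphi_w(s)=\int_K|s+\ip zw|^p\dd z$ if $m=2$. In view of Lemma~\ref{lem:anderson}, $\varphi_w$ is a profile in both cases. As $\sigma(L)=0$, integration of \eqref{eq:ridge} with respect to $w$ gives
\[
\Lambda_K(\Sn\setminus L)>m(n-\dim L)\,I(K).
\]
The claim follows, since $\Lambda_K(\Sn)=N\,I(K)$ by Lemma~\ref{lem:projection}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:necessary}]
By \eqref{eq:dictionary}, this is Proposition~\ref{prop:necessary} for $m=1$ and $p=q-n$.
\end{proof}

We remark that for $\varphi(s)=|s|^p$ both sides of \eqref{eq:ridge} are continuous in $w$, so that the non-strict inequality holds for $w\in L$, too. Hence $\sigma$ in \eqref{eq:average} may be replaced by any finite measure $\sigma'$ not concentrated on a great subsphere. Together with \eqref{eq:GG}, this shows that $\dC_q(K,Q,\cdot)$ satisfies \eqref{eq:HP} whenever $q>n$, $K\in\Ke$ and $\|x\|_Q^{q-n}=\int|\ip xw|^{q-n}\dd\sigma'(w)$.

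\section{Some properties of measures with bounded concentration}
\label{sec:measures}

Inequality \eqref{eq:HP} can be read as a lower bound for the mass outside of $L$. We show that a measure obeying such bounds contains a part which satisfies the subspace concentration inequalities of a cone-volume measure. For finitely supported measures this belongs to J.~Edmonds' theory of polymatroids \cite{Edm70}, and we use the submodularity argument customary there.

\begin{lemma}
\label{lem:part}
Let $c>0$, and let $\mu$ be a finite Borel measure on $\Sn$ with $\mu(\Sn\setminus L)\geq c\,(n-\dim L)$ for all subspaces $L$, including $L=\{o\}$. Then there is a Borel measure $\mu_0\leq\mu$ with
\begin{equation}
\label{eq:mu0}
\mu_0(\Sn)=c\,n\quad\text{and}\quad\mu_0(L)\leq c\dim L\ \text{ for all subspaces $L$.}
\end{equation}
\end{lemma}
\begin{proof}
The functions $g\in L^\infty(\mu)$ with $0\leq g\leq1$ and $\int_{L\cap\Sn}g\dd\mu\leq c\dim L$ for all subspaces $L$ form a non-empty weak$^*$ compact set. We pick $g$ in this set with maximal integral, and put $\mathrm d\mu_0=g\dd\mu$ and $s(L)=c\dim L-\mu_0(L)\geq0$. We have to show that $s(\R^n)=0$.

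Since $L\cup L'\subset L+L'$, the dimension formula gives
\begin{equation}
\label{eq:submodular}
s(L+L')\leq s(L+L')+s(L\cap L')\leq s(L)+s(L').
\end{equation}
Let $L_0$, possibly $\{o\}$, be a subspace of maximal dimension with $s(L_0)=0$, and suppose that $L_0\neq\R^n$. On the compact set of subspaces strictly containing $L_0$, the function $s$ is positive and lower semicontinuous, and hence at least some $\delta>0$. By \eqref{eq:submodular}, $s(L)\geq s(L+L_0)\geq\delta$ for all $L\not\subset L_0$. Furthermore,
\[
\mu_0(\Sn\setminus L_0)=c\,(n-\dim L_0)-s(\R^n)<\mu(\Sn\setminus L_0),
\]
so the restriction of $\mu-\mu_0$ to $\Sn\setminus L_0$ is not zero. A small positive multiple of this restriction can be added to $\mu_0$ without violating any constraint, which contradicts the choice of $g$.
\end{proof}

Let $e_1,\dots,e_n$ be the standard basis. The deviation of $E\in\En$ from a ball will be measured by the dilation invariant quantity
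\[
\alpha(E)=\frac12\ln\Big(\sum_{i=1}^nh_E(e_i)^2\Big)-\frac1n\ln\V(E).
\]
Note that $\sum_ih_E(e_i)^2$ is the sum of the squares of the half-axes of $E$. The next lemma is a variant of the entropy estimate in \cite{BLYZ13}.

\begin{lemma}
\label{lem:entropy}
Let $\mu_0$ satisfy \eqref{eq:mu0}, and let $\varepsilon>0$. If the ratio of the longest to the shortest half-axis of $E_j\in\En$ tends to infinity, then
\[
c\ln\V(E_j)-\int_{\Sn}\ln h_{E_j}\dd\mu_0-\varepsilon\,\alpha(E_j)\longrightarrow-\infty.
\]
\end{lemma}
\begin{proof}
The expression is invariant under dilations. So let $E_j$ have half-axes $1=a_{1j}\leq\dots\leq a_{nj}$ in the orthonormal directions $v_{1j},\dots,v_{nj}$, and put $\ell_j=\ln a_{nj}\to\infty$. It suffices to show that every subsequence has a further subsequence along which the claim holds. Thus we may assume that $v_{ij}\to v_i$ and $\ell_j^{-1}\ln a_{ij}\to\beta_i$, where $0=\beta_1\leq\dots\leq\beta_n=1$. Then
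\[
\frac{\ln\V(E_j)}{\ell_j}\to\sum_{i=1}^n\beta_i,\qquad\frac{\alpha(E_j)}{\ell_j}\to1-\frac1n\sum_{i=1}^n\beta_i\geq\frac1n.
\]
Let $L_i=\lin\{v_1,\dots,v_i\}$ and $L_0=\{o\}$. A unit vector $u\in L_i\setminus L_{i-1}$ satisfies $\ip{u}{v_i}\neq0$ and $h_{E_j}(u)\geq a_{ij}|\ip{u}{v_{ij}}|$, whence $\liminf_j\ell_j^{-1}\ln h_{E_j}(u)\geq\beta_i$. Since $h_{E_j}\geq1$ on $\Sn$, Fatou's lemma, summation by parts and \eqref{eq:mu0} yield
\begin{align*}
\liminf_{j\to\infty}\frac1{\ell_j}\int_{\Sn}\ln h_{E_j}\dd\mu_0
&\geq\sum_{i=2}^n(\beta_i-\beta_{i-1})\,\mu_0(\Sn\setminus L_{i-1})\\
&\geq c\sum_{i=2}^n(\beta_i-\beta_{i-1})(n-i+1)=c\sum_{i=1}^n\beta_i.
\end{align*}
Hence the expression in the lemma, divided by $\ell_j$, has upper limit at most $-\varepsilon/n$.
\end{proof}

\section{An ellipsoid associated with a convex body}
\label{sec:ellipsoid}

In this section we fix a number $c$ with $m<c\leq N/n$, and a Borel measure $\mu_1$ on $\Sn$ of total mass $N-cn$. For $\varepsilon>0$, $K\in\Ke$ and $E\in\En$ we define
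\begin{equation}
\label{eq:Gamma}
\Gamma(K,E)=\ln I(K,E)+\int_{\Sn}\ln h_E\dd\mu_1+(c-m)\ln\V(E)-\varepsilon\,\alpha(E).
\end{equation}
This function is continuous. It is invariant under dilations of $E$, because $-p+(N-cn)+(c-m)n=0$. The term $-\varepsilon\alpha(E)$ will provide compactness in Section~\ref{sec:linear}. The point of the following statement is that for small $\varepsilon$, chosen independently of $K$, this term does not destroy the uniqueness of the minimizer.

\begin{prop}
\label{prop:ellipsoid}
There is $\varepsilon>0$ with the following property. For every $K\in\Ke$, the function $\Gamma(K,\cdot)$ attains its minimum on $\En$, and exactly one minimizer $E_K$ satisfies $R(K,E_K)=1$. The map $K\mapsto E_K$ is continuous.
\end{prop}
\begin{proof}
With $\gamma_0$ from Lemma~\ref{lem:size}, we set $\gamma_1=(\gamma_0^2n^{p/2})^{2/(c-m)}$ and choose
\begin{equation}
\label{eq:eps}
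0<\varepsilon<\min\left\{\frac{c-m}2,\ \frac{2p\,\gamma_1^{-3N}}{n(n+2)}\right\}.
\end{equation}
Let $J$ be as in \eqref{eq:john}, and let $E\in\En$ with $R(K,E)=1$. Then $J\subset K\subset E$. Put $\theta=\V(E)/\V(J)$. In coordinates in which $J$ is the unit ball, the half-axes of $E$ are at least $1$ and have product $\theta$. Hence $E\subset\theta J$, and $\alpha(E)-\alpha(J)\leq\ln\theta$. As $R(K,J)\leq\sqrt n$, Lemma~\ref{lem:size} gives $I(K,J)\leq\gamma_0^2n^{p/2}I(K,E)$. Using also $h_E\geq h_J$, we find
\[
\Gamma(K,E)-\Gamma(K,J)\geq-\ln(\gamma_0^2n^{p/2})+\frac{c-m}{2}\ln\theta.
\]
So $\Gamma(K,E)\leq\Gamma(K,J)$ forces $\theta\leq\gamma_1$, and therefore
\begin{equation}
\label{eq:sandwich}
K\subset E\subset\gamma_1K.
\end{equation}
The ellipsoids satisfying \eqref{eq:sandwich} form a compact set. Thus the minimum is attained, and every minimizer with $R(K,E)=1$ satisfies \eqref{eq:sandwich}.

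Now let $E_0,E_1$ be two such minimizers. By simultaneous diagonalization, they are the endpoints of a path
\[
E_t=\Phi\,\e^{tH}B^n,\qquad H={\rm diag}(\eta_1,\dots,\eta_n),\quad\eta_1\leq\dots\leq\eta_n,\quad\Phi\in{\rm GL}(n).
\]
Let $\Delta=\eta_n-\eta_1$. From \eqref{eq:sandwich} we get $\gamma_1^{-1}E_0\subset E_1\subset\gamma_1E_0$, i.e., $|\eta_i|\leq\ln\gamma_1$ for all $i$. Hence $\gamma_1^{-1}E_0\subset E_t\subset\gamma_1E_0$, and
\begin{equation}
\label{eq:path}
\gamma_1^{-2}E_t\subset K\subset\gamma_1E_t\qquad\text{for $0\leq t\leq1$.}
\end{equation}
We estimate the second derivative of each term of $\Gamma(K,E_t)$. For $y\neq o$, a direct computation shows
\begin{equation}
\label{eq:second}
\frac{\mathrm d^2}{\mathrm ds^2}\Big|_{s=0}\ln\|\e^{\pm sH}y\|=2\sum_{i<j}(\eta_i-\eta_j)^2\frac{y_i^2y_j^2}{\|y\|^4}\in\left[2\Delta^2\frac{y_1^2y_n^2}{\|y\|^4},\ \Delta^2\right].
\end{equation}
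Since $h_{E_t}(u)=\|\e^{tH}\Phi^\intercal u\|$, the second term in \eqref{eq:Gamma} is convex in $t$. The third one is affine. Next, $\sum_ih_{E_t}(e_i)^2=\|\e^{tH}b\|^2$, where the coordinates of $b$ are the lengths of the columns of $\Phi$. So \eqref{eq:second} gives $\frac{\mathrm d^2}{\mathrm dt^2}\alpha(E_t)\leq\Delta^2$.

For the first term, fix $t\in[0,1]$ and let $K'=(\Phi\e^{tH})^{-1}K$. By \eqref{eq:path}, $\gamma_1^{-2}B^n\subset K'\subset\gamma_1B^n$. Up to a factor independent of $s$,
\[
I(K,E_{t+s})=\int\e^{p\,\ell(s,y)}\dd\varrho_{K'}(y),\qquad\text{where }\ell(s,y)=\ln\|\e^{-sH}y\|.
\]
The first two derivatives of $\ell$ in $s$ are bounded, so we may differentiate under the integral. With respect to the probability measure proportional to $\|y\|^p\dd\varrho_{K'}(y)$, the second derivative of $\ln I(K,E_{t+s})$ at $s=0$ is the mean of $p\,\partial_s^2\ell$ plus the variance of $p\,\partial_s\ell$. We drop the variance, and use \eqref{eq:second} to obtain
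\[
\frac{\mathrm d^2}{\mathrm dt^2}\ln I(K,E_t)\geq2p\Delta^2\,\frac{\int y_1^2y_n^2\|y\|^{p-4}\dd\varrho_{K'}(y)}{\int\|y\|^p\dd\varrho_{K'}(y)}\geq\frac{2p\,\gamma_1^{-3N}}{n(n+2)}\,\Delta^2.
\]
For the last step, note that both integrals are monotone and homogeneous of degree $N$ in $K'$, and that for $K'=B^n$ their quotient is $\int u_1^2u_n^2\dd\sigma(u)=1/(n(n+2))$.

If $\Delta>0$, then \eqref{eq:eps} shows that $t\mapsto\Gamma(K,E_t)$ is strictly convex on $[0,1]$. This is impossible, as both endpoints are minimizers. So $\Delta=0$, which means that $E_1$ is a dilate of $E_0$, and the normalization gives $E_1=E_0$.

Finally, let $K_j\to K$ in $\Ke$. By \eqref{eq:sandwich}, the ellipsoids $E_{K_j}$ stay in a compact subset of $\En$. Each of their limit points $E$ minimizes $\Gamma(K,\cdot)$ and satisfies $R(K,E)=1$, and hence equals $E_K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}
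\label{sec:linear}

We now maximize over $K$. Because the inner minimizer is unique, it does not contribute to the first variation. This is the usual envelope argument for max-min problems, cf.~J.M.~Danskin \cite{Dan66}.

\begin{prop}
\label{prop:linear}
A non-zero finite even Borel measure $\mu$ on $\Sn$ has a linear image of the form $\Lambda_K$, $K\in\Ke$, if and only if
\begin{equation}
\label{eq:general}
\mu(L)<\frac{m\dim L+p}{N}\,\mu(\Sn)\quad\text{for all proper subspaces $L$.}
\end{equation}
\end{prop}
\begin{proof}
Since $(\Phi\mu)(\Phi L)=\mu(L)$, necessity follows from Proposition~\ref{prop:necessary}.

Conversely, let \eqref{eq:general} hold. By homogeneity we may assume $\mu(\Sn)=N$. Then $\mu(\Sn\setminus L)>m(n-\dim L)$ for every subspace $L\neq\R^n$; for $L=\{o\}$ this is just $p>0$. By semicontinuity and the compactness of the Grassmannians, there is $c>m$ with $\mu(\Sn\setminus L)\geq c\,(n-\dim L)$ for all $L$. Let $\mu_0$ be given by Lemma~\ref{lem:part}, and let $\mu_1=\mu-\mu_0$, which has total mass $N-cn$. For these data we take $\varepsilon$, $\Gamma$ and $E_K$ from Proposition~\ref{prop:ellipsoid}, and consider
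\[
\Psi(K)=\Gamma(K,E_K)-\int_{\Sn}\ln h_K\dd\mu,\qquad K\in\Ke.
\]
The function $\Psi$ is continuous and invariant under dilations.

First we show that $\Psi$ attains its maximum. Let $J$ be as in \eqref{eq:john}. Lemma~\ref{lem:size} gives $I(K,J)\leq\gamma_0n^{N/2}\V(J)^m$, and so
\begin{align*}
\Psi(K)&\leq\Gamma(K,J)-\int_{\Sn}\ln h_J\dd\mu\\
&\leq\ln(\gamma_0n^{N/2})+c\ln\V(J)-\int_{\Sn}\ln h_J\dd\mu_0-\varepsilon\,\alpha(J).
\end{align*}
By Lemma~\ref{lem:entropy}, the ratios of the half-axes of $J$ stay bounded along a maximizing sequence. After suitable dilations, the members of this sequence therefore lie between two fixed balls centered at $o$. Blaschke's selection theorem yields a maximizer $K\in\Ke$, and we dilate it so that $I(K,E_K)=1$. This is possible since $E_{rK}=rE_K$ and $I(rK,rE_K)=r^{mn}I(K,E_K)$ for $r>0$.

Let $g$ be even and continuous on $\Sn$, let $K_t$ be as in Lemma~\ref{lem:variation}, and let $E_t=E_{K_t}$. By Proposition~\ref{prop:ellipsoid}, $E_t\to E_K$ as $t\to0$. From $\Gamma(K,E_K)\leq\Gamma(K,E_t)$ and $h_{K_t}\leq h_K\e^{tg}$ we deduce
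\begin{align*}
0\geq\Psi(K_t)-\Psi(K)&\geq\ln I(K_t,E_t)-\ln I(K,E_t)-t\int_{\Sn}g\dd\mu\\
&=t\left(\int_{\Sn}g\dd\Lambda_{K,E_K}-\int_{\Sn}g\dd\mu\right)+\mathrm o(t),
\end{align*}
where the last line uses Lemma~\ref{lem:variation} and $I(K,E_t)\to1$. As $t$ may have either sign, the two integrals agree. Both measures are even, and hence $\mu=\Lambda_{K,E_K}$. Writing $E_K=\Phi B^n$, we conclude from \eqref{eq:covariance} that $\Phi^\intercal\mu=\Lambda_{K'}$ for a dilate $K'$ of $\Phi^{-1}K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:linear}]
For $m=1$ and $p=q-n$, condition \eqref{eq:general} is \eqref{eq:HP}. So the theorem follows from Proposition~\ref{prop:linear} and \eqref{eq:dictionary}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:counter} and Theorem~\ref{thm:chord}}
\label{sec:counter}

Let $L$ be a proper subspace of dimension $d$, and let $P$ be the orthogonal projection onto $L$. For $s\in\R$ and $T>0$ we put
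\[
A_s=\e^sP+({\rm Id}-P),\qquad\tau_T=\frac1T\int_T^{2T}A_s\sigma\dd s.
\]
The linear image $A_s\sigma$ has the density $\e^{-sd}\|A_{-s}u\|^{-n}$ with respect to $\sigma$. Hence $\tau_T$ is a probability measure with a positive even $C^\infty$ density. For large $T$, most of its mass lies close to $L$, spread over many different scales.

\begin{prop}
\label{prop:counter}
Let $md/N<\lambda<1$. If $T$ is large enough, depending only on $n,m,p,d,\lambda$, then $\mu=\lambda\sigma_L+(1-\lambda)\tau_T$ is not a multiple of $\Lambda_K$ for any $K\in\Ke$.
\end{prop}
\begin{proof}
Suppose that $\mu$ is a multiple of $\Lambda_K$, so that $\Lambda_K=N\,I(K)\,\mu$. After a dilation we have $R(K,B^n)=1$.

Define $\chi(u)=1$ for $u\in L\setminus\{o\}$, and
\[
\chi(u)=\frac{\ip{\nabla h_K(u)}{Pu}}{h_K(u)}
\]
at those $u\notin L$ where $h_K$ is differentiable. This function is bounded and homogeneous of degree $0$. It is defined $\mu$-almost everywhere, because $\tau_T$ is absolutely continuous. As $\phi_K(x)\ip{x}{\nu_K(x)}>0$ on $\partial K$, it follows that $\chi(\nu_K(x))$ is defined for $\ha_{n-1}$-almost all $x\in\partial K$. For these $x$ we have
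\[
\ip{Px}{\nu_K(x)}=\chi(\nu_K(x))\,\ip{x}{\nu_K(x)},
\]
since either $P\nu_K(x)=\nu_K(x)$ or $x=\nabla h_K(\nu_K(x))$. So Lemma~\ref{lem:projection}, divided by $I(K)$, reads
\begin{equation}
\label{eq:balance}
N\left(\lambda+(1-\lambda)\int_{\Sn}\chi\dd\tau_T\right)=md+p\,\vartheta,
\end{equation}
where
\[
\vartheta=\frac1{I(K)}\int\|Py\|^2\|y\|^{p-2}\dd\varrho_K(y)\leq1.
\]

Next we estimate the integral of $\chi$. The function $s\mapsto\ln h_K(A_su)$ is locally Lipschitz. Since $\frac{\mathrm d}{\mathrm ds}A_s=PA_s$, its derivative equals $\chi(A_su)$ for almost all $(s,u)\in\R\times\Sn$. By Fubini's theorem,
\[
\int_{\Sn}\chi\dd\tau_T=\frac1T\int_{\Sn}\ln\frac{h_K(A_{2T}u)}{h_K(A_Tu)}\dd\sigma(u).
\]
Let $b(s)=\max_{x\in K}\|A_sx\|$, which is non-decreasing in $s$. Since $A_sK$ is $o$-symmetric, there is $v_s\in\Sn$ such that $b(s)|\ip{u}{v_s}|\leq h_K(A_su)\leq b(s)$ for all $u\in\Sn$. With the finite constant $\gamma_2=-\int\ln|u_1|\dd\sigma(u)$, we obtain
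\begin{equation}
\label{eq:chi}
\int_{\Sn}\chi\dd\tau_T\geq\frac1T\left(\ln\frac{b(2T)}{b(T)}-\gamma_2\right).
\end{equation}
Let $a=\max_{x\in K}\|Px\|$. Then $\e^sa\leq b(s)\leq\e^sa+1$, and we distinguish two cases.

If $a\geq\e^{-T}$, then $b(2T)/b(T)\geq\e^T/2$. By \eqref{eq:chi}, the left hand side of \eqref{eq:balance} is at least $N-N(\gamma_2+1)/T$, whereas the right hand side is at most $md+p\leq N-1$. This is a contradiction for $T>N(\gamma_2+1)$.

If $a<\e^{-T}$, let $r=\min\{p,2\}$. For $y\in mK$, $y\neq o$, we have
\[
\|Py\|^2\|y\|^{p-2}\leq\|Py\|^r\|y\|^{p-r}\leq m^p\e^{-rT}.
\]
The total mass of $\varrho_K$ is $\V(K)^m$, and so Lemma~\ref{lem:size} gives $\vartheta\leq\gamma_0m^p\e^{-rT}$. Now \eqref{eq:balance}, \eqref{eq:chi} and $b(2T)\geq b(T)$ imply
\[
0<N\lambda-md\leq\frac{N\gamma_2}{T}+p\,\gamma_0m^p\e^{-rT},
\]
which again fails for large $T$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:counter}]
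Let $m=1$ and $p=q-n$, and take $\tau=\tau_T$ with $T$ as in Proposition~\ref{prop:counter}. By \eqref{eq:dictionary}, $\mu\neq\dC_q(K,\cdot)$ for all $K\in\Ke$. A proper subspace has $\mu$-measure $\lambda$ if it contains $L$, and $0$ otherwise. So \eqref{eq:HP} follows from $\lambda<(q-n+d)/q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:chord}]
Let $m=2$ and $p=q-n-1$, so that $N=n+q-1$. In view of \eqref{eq:dictionary}, the first assertion is Proposition~\ref{prop:linear}. For the second one we take the measure $\mu$ of Proposition~\ref{prop:counter}. As in the previous proof, it satisfies \eqref{eq:general} because $\lambda<(2d+p)/N$.
\end{proof}

\end{document}
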